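# Existence and speed selection of self-sustaining turbulent–laminar interfaces in two-dimensional channel flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interfaces between laminar and non-laminar motion are studied for the two-dimensional Navier–Stokes equations in an infinite channel. We prove that, below the critical Reynolds number, the laminar flow fails to be globally stable if and only if a statistically steady, self-sustaining interface exists. One of these interfaces is the fastest, and its speed is the sharp limit on the spreading of all disturbances that decay exponentially ahead. The proof needs no filter, reduced model or small amplitude. At any Reynolds number, we also prove that fronts which outrun an Orr–Sommerfeld threshold, even with a damping filter far behind them, yield such an interface of the unfiltered equations.

## I. Introduction

Turbulent and laminar regions coexist in many wall-bounded flows, and the motion of the boundaries between them decides which state prevails. The dynamical systems approach describes such flows by localized invariant sets, used as building blocks. This description presupposes that the blocks exist. So far they have mostly been found by computation, one flow and one parameter value at a time.

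Teramura and Toh [1] found such a block at the turbulent–laminar interface of two-dimensional channel flow. In a periodic box with a damping filter, at $Re=8000$, it travels at speed $0.855$ and survives when the turbulence behind it is damped. They explained the speed by equating two lengths measured in the simulation. With their quoted values these lengths are about $7.1$ and $12.6$, so the relation is only a rough check.

Localized wave packets have also been computed at lower Reynolds numbers [2,3]. Their tails were matched to Orr–Sommerfeld modes in [4], and their speed was related to a mean vortex dipole in [5]. Rigorous constructions concern small solutions near the neutral curve [6,7] or model equations [8]. The general theory of fronts rests mainly on comparison principles, gradient structure, or the stability of a front already known to exist [9]. None of these is available here. To our knowledge, no existence theorem covers Navier–Stokes interfaces of finite amplitude.

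We prove such a theorem. It shows that the self-sustaining interface is a necessary feature of the flow: at a subcritical Reynolds number, *any* non-decaying motion implies one. We also replace the length balance by an exact maximum principle for the speed.

Several ingredients are borrowed. Exponentially weighted norms locate fronts in gradient systems [10,11]. Stationary front profiles, and their construction by time averaging, are known for scalar equations with noise or random coefficients [12,13]. The maximization is in the spirit of ergodic optimization [14]. The new elements are a frame driven by the Reynolds stress, which makes the profiles compact, and a cutting argument that extracts an interface from an arbitrary non-decaying solution.

## II. Self-sustaining interface structure

We work in the laboratory frame, in $\Omega=\mathbb R\times(-1,1)$, at fixed flux. Put $\nu=1/Re$ and $\boldsymbol U=(U,0)$ with $U=1-y^2$. The deviation $v$ from the laminar flow obeys
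$$
\partial_t v+\boldsymbol U\cdot\nabla v+v\cdot\nabla\boldsymbol U+\nabla p-\nu\Delta v=-\nabla\cdot(v\otimes v)+f, \tag{1}
$$
where $v=(\psi_y,-\psi_x)$ and $\psi=\psi_y=0$ on the walls. The force $f$ is zero unless stated otherwise. With $\Omega_j=(j,j+1)\times(-1,1)$ for real $j$, we use the norms
$$
\|v\|_b=\sup_j\|v\|_{H^2(\Omega_j)},\qquad \|v\|_\eta=\|e^{\eta x}v\|_{L^2(\Omega)} .
$$
A *disturbance* is an unforced solution with $\|v(0)\|_b<\infty$. The laminar flow is *globally stable* if $\sup_\Omega|v(t)|\to0$ for every disturbance.

Two published results are used in the proofs.

* Anthony and Zelik [15] proved that the unforced problem is globally well posed and dissipative in uniformly local $L^2$, with smoothing into uniformly local $H^2$. Together with the local theory of strong solutions, this bounds $\sup_{t\ge0}\|v(t)\|_b$ in terms of $\|v(0)\|_b$. It also gives $M_0(Re)$ such that every solution bounded for all $t\in\mathbb R$ has $\|v(t)\|_b\le M_0$.
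* Walters and Bassom [16] proved that all Orr–Sommerfeld modes of real positive wavenumber decay when $Re<Re_c=5772.22\ldots$

For $\|v\|_b\le M$, Agmon's inequality on each cell gives
$$
|v(x,y)|\le C_M\min\{1,\ (e^{-\eta x}\|v\|_\eta)^{1/2}\}. \tag{2}
$$
We therefore measure the speed of a disturbance with $\|v(0)\|_\eta<\infty$, $\eta>0$, by
$$
c_\eta[v]=\limsup_{t\to\infty}\frac{\log\|v(t)\|_\eta}{\eta t}.
$$
By (2), the flow is exponentially close to laminar beyond $x=ct$ for every $c>c_\eta[v]$.

For $|\eta|<\pi/2$, let $\sigma(\eta)$ be the supremum of $\Re\lambda$ over all $k\in\mathbb R$ and all eigenvalues of
$$
(\lambda+i\alpha U)(\partial_y^2-\alpha^2)\phi-i\alpha U''\phi=\nu(\partial_y^2-\alpha^2)^2\phi,\qquad \alpha=k+i\eta, \tag{3}
$$
with $\phi=\phi'=0$ at $y=\pm1$. The inequality $\sigma(\eta)<\eta c$ says that infinitesimal disturbances with tail $e^{-\eta x}$ die out in the frame moving at speed $c$.

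**Definition.** An *interface* is a random, bounded, unforced solution $v$, defined for all $t\in\mathbb R$, together with a path $X(t)$, $X(0)=0$, such that:

1. the profile $V(t)=v(t,\cdot+X(t))$ and the bounded velocity $\dot X(t)$ form a stationary ergodic process;
2. $V(t)\ne0$ and $\|V(t)\|_\eta\le K$ for all $t$, for some constants $K$ and $\eta\in(0,\pi/2)$.

Its *speed* is the mean $c=\langle\dot X\rangle$, so that $X(t)/t\to c$ as $t\to\pm\infty$. It is *self-sustaining* if the rate $\eta$ can be chosen with $\sigma(\eta)<\eta c$.

The randomness lies only in the choice of trajectory. Steady, time-periodic and chaotic fronts are all covered, and statements about realizations hold almost surely.

**Theorem 1.** *Let $Re<Re_c$.*

*(a) An interface exists if and only if the laminar flow is not globally stable. Every interface is self-sustaining.*

*(b) In that case there is a fastest interface. Its speed $c_I$ is finite, and for every sufficiently small $\eta>0$,*
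$$
c_I=\max\{\,c_\eta[v]:\ v\text{ is a disturbance with }\|v(0)\|_\eta<\infty\,\}. \tag{4}
$$

A spatially periodic Tollmien–Schlichting wave is a non-decaying disturbance. The computed branch of these waves covers at least $2939\le Re<Re_c$ [17,18]. Granting these computations, self-sustaining interfaces exist throughout that range.

The next two theorems also apply above $Re_c$, except where stated.

**Theorem 2.** *Let $0<\eta<\pi/2$ and $\sigma(\eta)<\eta c$. Let $v_n$ solve (1) with bounded forces $f_n$ on $[0,T_n]$, where $T_n\to\infty$ and $\|v_n(t)\|_\eta$ is bounded on $[0,T_n]$ for each $n$. Suppose that, for a constant $M$ and a sequence $\varepsilon_n\to0$,*
$$
\|v_n(t)\|_b\le M,\qquad \|v_n(0)\|_\eta\le M,\qquad \|f_n(t)\|_\eta\le\varepsilon_n\|v_n(t)\|_\eta,
$$
$$
\liminf_{n\to\infty}\frac{\log\|v_n(T_n)\|_\eta}{\eta T_n}\ge c .
$$
*Then the unforced equations have a self-sustaining interface with rate $\eta$ and speed at least $c$.*

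Let $G(t)$ be the solution operator of the linearized problem, including the Leray projection.

**Theorem 3.** *A self-sustaining interface with rate $\eta$ and speed $c$ has the following properties.*

*(a) It is generated entirely by its own past Reynolds stress, with no incoming linear wave:*
$$
v(t)=-\int_{-\infty}^tG(t-\tau)\,\nabla\cdot(v\otimes v)(\tau)\,d\tau. \tag{5}
$$

*(b) If $\eta<\eta_1<\pi/2$ and $\sigma(\eta')<\eta'c$ for all $\eta'\in[\eta,\eta_1]$, then $\|v(t)\|_{\eta_1}<\infty$ for all $t$.*

*(c) Let $Re<Re_c$, and let $A(t)=\limsup_{j\to-\infty}\|v(t)\|_{L^2(\Omega_j)}$ be the amplitude of the far wake. There is $\delta_0(Re)>0$ such that either $A\equiv0$ or $A(t)\ge\delta_0$ for all $t$.*

Part (c) separates isolated packets from structures with a persistent wake, such as the one reported in [1].

## III. Core–precursor cycle

The nonlinear core of a front emits a small precursor into the laminar flow. We first estimate how the precursor propagates. We then use its source to drive a moving frame.

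**Lemma 1.** *For $|\eta|<\pi/2$, $s>\sigma(\eta)$ and $t>0$,*
$$
\|G(t)g\|_\eta\le Ce^{st}\|g\|_\eta,\qquad \|G(t)\nabla\cdot F\|_\eta\le Ct^{-1/2}e^{st}\|F\|_\eta. \tag{6}
$$
*The function $\sigma$ is upper semicontinuous, and $\sigma(0)<0$ if $Re<Re_c$.*

*Proof.* The Fourier transform of $e^{\eta x}\psi$ at $k$ is the transform of $\psi$ at $\alpha=k+i\eta$. On $H_0^2(-1,1)$, the weak form of (3) is $Q=\lambda m_\alpha+\nu a_\alpha+r_\alpha$, where
$$
m_\alpha(\phi,\chi)=\int(\phi'\bar\chi'+\alpha^2\phi\bar\chi),\qquad
a_\alpha(\phi,\chi)=\int(\phi''\bar\chi''+2\alpha^2\phi'\bar\chi'+\alpha^4\phi\bar\chi),
$$
$$
r_\alpha(\phi,\chi)=-i\alpha\int\big[U(\phi''-\alpha^2\phi)-U''\phi\big]\bar\chi .
$$
Put $\kappa^2=1+k^2$ and
$$
|\phi|_1^2=\|\phi'\|^2+\kappa^2\|\phi\|^2,\qquad |\phi|_2^2=\|\phi''\|^2+\kappa^2|\phi|_1^2 .
$$
The $L^2$ norm of the transformed velocity is comparable to $|\phi|_1$. Implied constants below are independent of $k$ and $\lambda$, and locally uniform in $\eta$.

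Since $\|\phi'\|\ge(\pi/2)\|\phi\|$ and $|\eta|<\pi/2$,
$$
|\phi|_1^2\lesssim\Re\,m_\alpha(\phi,\phi)\le|m_\alpha(\phi,\phi)|\lesssim|\phi|_1^2 .
$$
These values therefore lie in a sector of half-angle less than $\pi/2$. Also, $a_k(\phi,\phi)$ is real and $\gtrsim|\phi|_2^2$. Hence, for some $\theta>0$ and all $z=\lambda-s$ with $|\arg z|\le\pi/2+\theta$,
$$
|(zm_\alpha+\nu a_k)(\phi,\phi)|\gtrsim E:=|z||\phi|_1^2+|\phi|_2^2 .
$$
The remainder $sm_\alpha+\nu(a_\alpha-a_k)+r_\alpha$, evaluated at $(\phi,\phi)$, is at most
$$
C|\phi|_1|\phi|_2\le C(|z|+\kappa^2)^{-1/2}E .
$$
Thus $|Q(\phi,\phi)|\gtrsim E$ when $|z|+\kappa^2$ is large.

This part of the argument holds for any real $s$. It shows that the eigenvalue pairs $(k,\lambda)$ with $\Re\lambda\ge s$ form a compact set, locally uniformly in $\eta$, which gives upper semicontinuity. At $\alpha=0$ we have $\lambda\|\phi'\|^2=-\nu\|\phi''\|^2$. With [16] and complex conjugation, compactness then gives $\sigma(0)<0$ for $Re<Re_c$.

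Now let $s>\sigma(\eta)$. On the remaining compact set of $(k,z)$, the form $Q$ is a compact perturbation of a coercive form, and it has no kernel for $\Re z\ge0$. After decreasing $\theta$, it is therefore uniformly invertible there.

The data $g$ and $\nabla\cdot F$ act on $\chi$ with bounds $C\|\hat g\||\chi|_1$ and $C\|\hat F\||\chi|_2$. Throughout the sector, the corresponding solutions satisfy
$$
|\phi|_1\le C(1+|z|)^{-1}\|\hat g\|,\qquad |\phi|_1\le C(1+|z|)^{-1/2}\|\hat F\| .
$$
Laplace inversion along the usual sector contour [19] and Plancherel's theorem give (6). The operators obtained for different weights agree on common data, by analyticity in $\alpha$. ∎

Apply (6) with weights $\pm\beta$, $0<\beta<\pi/2$, to data supported in one cell, and sum over cells. For $s>\max\sigma(\pm\beta)$ this gives
$$
\|G(t)g\|_{L^2(\Omega_i)}\le Ce^{st}\sum_{j\in i+\mathbb Z}e^{-\beta|i-j|}\|g\|_{L^2(\Omega_j)}. \tag{7}
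$$
The same bound holds for $G(t)\nabla\cdot F$, with $F$ on the right and an extra factor $t^{-1/2}$. Bounded solutions therefore satisfy Duhamel's formula
$$
v(t)=G(t)v(0)+\int_0^tG(t-\tau)\big[f-\nabla\cdot(v\otimes v)\big](\tau)\,d\tau. \tag{8}
$$
To see this, cut off $\psi$ at $|x|\sim L$, apply the $L^2$ theory, and let $L\to\infty$. The commutator terms are locally bounded and supported at $|x|\sim L$, so (7) removes them.

**Lemma 2.** *Let $0<|\eta|<\pi/2$. If two disturbances $v,\tilde v$ are bounded by $M$ in $\|\cdot\|_b$, then*
$$
\|v(t)-\tilde v(t)\|_\eta\le Ce^{\Lambda t}\|v(0)-\tilde v(0)\|_\eta,
$$
*where $C$ and $\Lambda$ depend only on $\eta$, $M$ and $Re$.*

*Proof.* Put $d=v-\tilde v$ and $W=\min\{e^{\eta x},Le^{-|\eta x|}\}$. Then $\|Wd\|_{L^2}$ is finite and $\log W$ is $|\eta|$-Lipschitz. Also $|v\otimes v-\tilde v\otimes\tilde v|\le CM|d|$. Using (8), (7) with $\beta>|\eta|$, and Young's inequality, we get
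$$
\|Wd(t)\|_{L^2}\le Ce^{st}\|Wd(0)\|_{L^2}+CM\int_0^t(t-\tau)^{-1/2}e^{s(t-\tau)}\|Wd(\tau)\|_{L^2}\,d\tau,
$$
with $C$ independent of $L$. Apply the singular Gronwall inequality [19] and let $L\to\infty$. ∎

In particular, taking $\tilde v=0$ shows that a finite weighted norm stays finite.

**Proof of Theorem 2.** Choose $s$ and $b$ with $\sigma(\eta)<s<\eta b<\eta c$. The proof has three steps.

*Step (i): the core drives the frame.* Let $S(v)=\|\,|v|^2\|_\eta$ be the weighted Reynolds stress. For $v=v_n$, define $X$ by
$$
e^{\eta X(t)}=e^{\eta bt}+\int_0^te^{\eta b(t-\tau)}S(v(\tau))\,d\tau. \tag{9}
$$
The profile $V(t)=v(t,\cdot+X(t))$ satisfies $S(V)=e^{-\eta X}S(v)$. Hence
$$
\dot X=b+S(V)/\eta, \tag{10}
$$
and $e^{\eta b(t-\tau)+\eta X(\tau)}\le e^{\eta X(t)}$ for $\tau\le t$.

Let $N=\sup_{[0,T_n]}\|V(t)\|_\eta$, which is finite. From (6) and (8),
$$
\|v(t)\|_\eta\le CMe^{st}+C\int_0^te^{s(t-\tau)}\Big[(t-\tau)^{-1/2}S(v(\tau))+\varepsilon_n\|v(\tau)\|_\eta\Big]d\tau .
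$$
Divide by $e^{\eta X(t)}$ and fix $h>0$. The terms are bounded as follows.

* The initial term is at most $CM$.
* The stress from times $\tau<t-h$ contributes at most $Ch^{-1/2}$, by (9).
* The stress from times $\tau\ge t-h$ contributes at most $CMh^{1/2}N$, because $S(v)\le CM\|v\|_\eta$.
* The force contributes at most $C\varepsilon_nN/(\eta b-s)$.

Therefore
$$
N\le C(M+h^{-1/2})+C(Mh^{1/2}+\varepsilon_n)N .
$$
Taking $h$ small and then $n$ large gives $N\le K$, with $K$ independent of $n$.

*Step (ii): the precursor cannot escape.* All profiles lie in the set $Z$ of solenoidal, no-slip, zero-flux fields with $\|V\|_b\le M$ and $\|V\|_\eta\le K$. This set is compact for locally uniform convergence. By (2), on $Z$,
$$
\int_{x>L}e^{2\eta x}|V|^4\le Ce^{-\eta L},\qquad \int_{x<-L}e^{2\eta x}|V|^4\le Ce^{-2\eta L}.
$$
So $S$ is bounded and continuous on $Z$. The first inequality depends on $S$ being quadratic; the norm $\|V\|_\eta$ itself is not continuous on $Z$.

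For $w=(\chi_y,-\chi_x)$ with $\chi\in C_c^\infty(\Omega)$, the profiles satisfy
$$
\frac{d}{dt}\int V\cdot w=\int\Big[\nu V\cdot\Delta w+(\boldsymbol U\otimes V+V\otimes\boldsymbol U+V\otimes V):\nabla w-\big(b+S(V)/\eta\big)V\cdot\partial_xw\Big]+O(\varepsilon_n). \tag{11}
$$
The integral on the right is a bounded continuous function on $Z$.

The functionals $V\mapsto\int V\cdot w$ separate the points of $Z$, since a bounded harmonic stream function that vanishes on both walls is zero. They therefore generate the topology of $Z$. By (11), the curves $t\mapsto V_n(t)$ are uniformly equicontinuous.

*Step (iii): averaging closes the cycle.* Extend each curve $V_n$ by constants outside $[0,T_n]$. By Ascoli's theorem, all time translates of these curves lie in one compact, translation-invariant subset of $C_{\rm loc}(\mathbb R;Z)$. The probability measures
$$
\mu_n=\frac1{T_n}\int_0^{T_n}\delta_{V_n(\cdot+\tau)}\,d\tau
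$$
then converge along a subsequence to a measure $\mu$ that is invariant under time translation.

Integrate (11) over a fixed time interval. Its defect, with the force omitted, is a continuous function of the curve. On $V_n(\cdot+\tau)$ this defect is $O(\varepsilon_n)$, except for $\tau$ within a bounded distance of $0$ or $T_n$. It therefore vanishes $\mu$-almost surely.

Using countably many intervals and test fields, we conclude that almost every curve solves the unforced equation for all times. With $X$ given by (10) and $X(0)=0$, the field $v(t,x)=V(t,x-X(t))$ is then a bounded entire solution of (1).

By step (i), $e^{\eta X_n(T_n)}\ge\|v_n(T_n)\|_\eta/K$. Continuity of $S$ gives
$$
\int\big(b+S(V(0))/\eta\big)\,d\mu=\lim_n\frac{X_n(T_n)}{T_n}\ge c .
$$
Some ergodic component of $\mu$ thus has mean speed $c'\ge c>b$. On that component the time average of $S(V)$ equals $\eta(c'-b)>0$ almost surely. If $V$ vanished at one time, uniqueness would make it vanish afterwards, and this average would be zero. Hence $V(t)\neq0$ for all $t$. Finally, $\sigma(\eta)<\eta c'$, so the interface is self-sustaining. ∎

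**Proof of Theorem 3.** (a) Take $s\in(\sigma(\eta),\eta c)$. Then
$$
\|G(t-\tau)v(\tau)\|_\eta\le CKe^{s(t-\tau)+\eta X(\tau)}\to0\qquad(\tau\to-\infty),
$$
because $X(\tau)/\tau\to c$. Start (8) at time $\tau$ and pass to the limit.

(b) By upper semicontinuity there is $c'<c$ with $\sigma(\eta')<\eta'c'$ on all of $[\eta,\eta_1]$. Consider the bound
$$
\|v(t)\|_{\eta'}\le Ce^{\eta'c't}\qquad(t\le0),
$$
where $C$ may depend on the realization. It holds for $\eta'=\eta$.

Suppose it holds for $\eta'$, and let $\eta'<\eta''\le\min\{3\eta'/2,\eta_1\}$. By (2),
$$
\|\,|v|^2\|_{\eta''}\le\sup\big(e^{(\eta''-\eta')x}|v|\big)\,\|v\|_{\eta'}\le C\|v\|_{\eta'}^{\eta''/\eta'}\le Ce^{\eta''c't}.
$$
Insert this into (5), and use (6) with $s\in(\sigma(\eta''),\eta''c')$. This gives the bound for $\eta''$. Finitely many such steps reach $\eta_1$, and Lemma 2 covers $t>0$.

(c) By Lemma 1, we may take $s<0$ in (7) if $\beta$ is small. Agmon's inequality gives $\|\,|v|^2\|_{L^2(\Omega_j)}\le C\|v\|_{L^2(\Omega_j)}^{3/2}$, with $C$ depending only on $M_0$. Taking the upper limit as $i\to-\infty$ in (7) and (8) yields
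$$
A(t)\le Ce^{st}A(0)+C\int_0^t(t-\tau)^{-1/2}e^{s(t-\tau)}A(\tau)^{3/2}\,d\tau .
$$
The function $A$ is continuous, since $\partial_tv$ is bounded in uniformly local $L^2$. A continuity argument therefore gives $\delta_0>0$ such that $A(0)<\delta_0$ implies $A(t)\le CA(0)e^{st/2}\to0$.

But $A$ is unchanged by spatial shifts, so it is a stationary process. Poincaré recurrence excludes values in $(0,\delta_0)$. Continuity and ergodicity give the stated alternative. ∎

## IV. Invading speed

We first record a consequence of the definition. For any interface there are $j$ and $\delta>0$ such that $\|V(t)\|_{L^2(\Omega_j)}\ge\delta$ at arbitrarily large times. Hence the interface does not decay. Whenever its $\eta$-norm is finite, it also satisfies
$$
c\le c_\eta[v]. \tag{12}
$$

**Proof of Theorem 1(a).** An interface is a non-decaying disturbance, so its existence rules out global stability. Since its profile is bounded, its rate $\eta$ may be decreased at will. Lemma 1 gives $\sigma(\eta)<\eta c$ for small $\eta$, so it is self-sustaining.

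Conversely, let $v$ be a disturbance that does not decay. By Agmon's inequality, there are $\delta>0$, times $T_n\to\infty$ and spatial translates $w_n$ of $v$ such that
$$
\|w_n(T_n)\|_{L^2(\Omega_0)}\ge\delta .
$$

Take a smooth function $\chi$ equal to $1$ on $x\le0$ and to $0$ on $x\ge1$. Let $z_n$ be the disturbance whose initial stream function is that of $w_n(0)$ multiplied by $\chi(x-RT_n)$. All $w_n$ and $z_n$ are bounded by one constant $M$, independent of $n$ and $R$.

The initial difference is supported in $x\ge RT_n$, so its norm with weight $e^{-x}$ is at most $Ce^{-RT_n}$. Lemma 2 with $\eta=-1$ gives
$$
\|w_n(T_n)-z_n(T_n)\|_{L^2(\Omega_0)}\le Ce^{(\Lambda-R)T_n}.
$$
Choose $R=\Lambda+1$. Then $\|z_n(T_n)\|_{L^2(\Omega_0)}\ge\delta/2$ for large $n$.

The disturbances $v_n(t,x)=z_n(t,x+RT_n)$ vanish initially for $x\ge1$. For every $\eta>0$ they satisfy
$$
\|v_n(0)\|_\eta\le C_\eta,\qquad \|v_n(T_n)\|_\eta\ge\tfrac12\delta\,e^{-\eta RT_n}.
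$$
Thus the non-laminar region retreats at speed at most $R$, and $R$ does not depend on $\eta$. Since $\sigma(0)<0$, we can choose $\eta$ so small that $\sigma(\eta)<-\eta R$. Theorem 2 with $c=-R$ now gives an interface. ∎

**Proof of Theorem 1(b).** Let $c_0$ be the speed of one interface. Choose $\eta_0>0$ with $\sigma(\eta)<\eta c_0$ on $(0,\eta_0]$, and fix any $\eta$ in that interval.

Every interface of speed $c\ge c_0$ has finite $\eta$-norm. This follows from boundedness if its rate is at least $\eta$, and from Theorem 3(b) otherwise. By (12) and Lemma 2 with $M=M_0$, its speed is at most $\Lambda/\eta$. Hence the supremum $c_I$ of all interface speeds is finite.

Take realizations $v_n$ of interfaces with speeds $c_n\to c_I$, $c_n\ge c_0$. Translate them so that $\|v_n(0)\|_\eta=1$. By (12), there are $T_n\ge n$ with
$$
\log\|v_n(T_n)\|_\eta\ge\eta(c_n-1/n)T_n .
$$
Theorem 2 gives an interface of speed at least $c_I$, so the supremum is attained.

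If a disturbance with $\|v(0)\|_\eta<\infty$ had $c_\eta[v]>c_I$, Theorem 2 with $v_n=v$ would give a still faster interface, which is impossible. By (12), the fastest interface attains equality in (4). ∎

The same proof works at any Reynolds number if it is restricted to interfaces of one fixed rate $\eta$. It shows that $\sup_vc_\eta[v]$ is either at most $\sigma(\eta)/\eta$, or is the speed of a self-sustaining interface.

We can now examine the test used in [1], in which the flow behind the interface is damped.

**Corollary.** *Let $0<\eta<\pi/2$ and $\sigma(\eta)<\eta c$. Consider the filter $f=-H(x-ct+\ell)v$, where $H$ is bounded and vanishes for positive arguments. Suppose that, for arbitrarily large $\ell$, there is a filtered solution on $t\ge0$ with $\|v(t)\|_b\le M$ and $\|v(0)\|_\eta\le M$. Suppose also that its energy in a window of fixed length around $x=ct$ stays above $\delta>0$, with $M$ and $\delta$ independent of $\ell$. Then the unfiltered equations have a self-sustaining interface of speed at least $c$.*

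*Proof.* The force is linear in $v$ with a bounded coefficient, so the proof of Lemma 2 keeps $\|v(t)\|_\eta$ locally bounded in time. Moreover,
$$
\|v(t)\|_\eta\gtrsim e^{\eta ct},\qquad \|f(t)\|_\eta\lesssim e^{\eta(ct-\ell)}.
$$
Theorem 2 applies with $\varepsilon_n=Ce^{-\eta\ell_n}$. ∎

Below $Re_c$ the spectral condition holds for all small $\eta$. In that range, a distant filter behind the front can neither create an interface where none exists nor sustain a speed above $c_I$.

Theorem 3(b) also ties the length of the precursor to the speed. This extends the upper bound on the leading tail suggested by [4] for periodic orbits to arbitrary statistically steady interfaces.

The following estimate of that length is asymptotic and is not used in any proof. For $k=0$, $\lambda=\eta c$ and long waves, (3) reduces to
$$
(U-c)\phi''-U''\phi+\phi''''/(\eta Re)=0 .
$$
For $\phi=e^{-\gamma y^2/2}$ with $\gamma^2=\eta Re$, the left side equals $[(1-c)\gamma-5](\gamma y^2-1)\phi$. This is Pekeris's centre mode [20] at imaginary wavenumber, and it meets the wall conditions up to exponentially small terms. Its decay length is
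$$
1/\eta\simeq Re\,(1-c)^2/25 .
$$
At $Re=8000$ and $c=0.855$ this is $6.7$, comparable to the lengths measured in [1].

## V. Concluding Remarks

Below $Re_c$, self-sustaining interfaces exist exactly when the laminar flow is not globally stable. They are exact solutions in the infinite channel and are regenerated by their own Reynolds stress. The fastest of them sets the spreading limit (4). The open question of the global stability threshold [21], posed in the infinite channel, is thus equivalent to asking at which Reynolds number the first interface appears.

The theorems do not recover everything observed in [1].

* The existence range $2939\le Re<Re_c$ relies on published computations of periodic waves. Theorem 1 itself does not.
* At $Re=8000$ the result is conditional. It requires a rate $\eta$ with $\sigma(\eta)<0.855\,\eta$, which we have not verified, and persistence of the front as the filter recedes.
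* We do not compute $c_I$ or determine its sign. We also do not show that the fastest interface is chaotic or attracting, or decide which alternative of Theorem 3(c) it takes.

Deciding the last point would identify when a building block only sustains itself and when it also supports a wake. An extension to three dimensions would require weighted estimates for weak solutions, and is left open.
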